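\documentclass[aps,prl,twocolumn,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Massive Gravitational Mirrors: Existence, Rotation, and What Lies Behind}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A gravitational mirror is a regular surface of finite redshift on which
$g^{rr}$ has a simple zero. Davidson and Yellin found an exact massless
mirror in 3-dim dilaton gravity, and numerical evidence for massive ones.
We prove that their model has a mirror for every BTZ mass and spin,
$|J|\leq M\ell$, and every negative scalar charge. The extremal solution
is obtained by quadratures, and the exterior Kretschmann scalar stays below
the sharp bound $20/\ell^4$. In any higher dimension, and for any monotone
potential, a negatively charged spherical solution has an attractive mirror
if and only if its exterior has a photon sphere. In 4-dim
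${\cal R}+{\cal R}^2$ gravity, every negative charge produces a mirror once
the Schwarzschild radius exceeds 20 Compton lengths. At small charge the
mirror radius obeys a universal logarithmic law, which corrects the earlier
estimate. The smooth Lorentzian continuation through an attractive mirror
ends, in both models, on a naked singularity.
\end{abstract}

\maketitle

A black hole horizon is easily destroyed by scalar charge. In Einstein
gravity, a massless scalar field replaces it by a naked singularity
\cite{Fisher}. In Brans-Dicke theory without a potential, the explicit
solutions show that the areal radius may first pass through a minimum
\cite{BSS,Faraoni}, although a ghost-free theory cannot complete such a
throat into a wormhole with two flat ends \cite{BS}. Davidson and Yellin
\cite{DY} met a surface of this kind in the presence of a potential,
continued the metric across it by a single signature change, and named it a
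two-sided gravitational mirror. Their exact solution is 3-dim, static and
massless. For non-zero mass, and in 4-dim, they relied on numerical
integration and local series.

Other work has concentrated on 4-dim ${\cal R}+{\cal R}^2$ gravity. Small
positive charge was treated in \cite{DG}, and naked singularities were found
numerically in \cite{HS}. Zhdanov, Stashko and Shtanov \cite{ZSS} proved that
every charged solution extends to a naked singularity, with exponents that
they determined numerically. Large masses with positive charge were analyzed
in \cite{Zh}, and photon spheres of Einstein-scalar solutions in \cite{SZH}.
To our knowledge, no condition on mass and charge has been shown to guarantee
a massive mirror in the presence of a potential. Here we supply such
conditions. Only the last of our five statements assumes a small charge.

We work in $n+2\geq3$ dimensions, with the action
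\begin{equation}
{\cal I}=\int\left(\phi{\cal R}-V(\phi)\right)\sqrt{-g}~d^{n+2}x~.
\end{equation}
Our ${\cal R}$ is negative on AdS, opposite to the convention of \cite{DY},
and the vacuum value of $\phi$ is scaled to $1$. The field equations are
\begin{gather}
\phi{\cal R}_{\mu\nu}-\phi_{;\mu\nu}=-Pg_{\mu\nu}~,\quad\Box\phi=S~,
\label{field}\\
S=\frac{n\phi V_\phi-(n+2)V}{2(n+1)}~,\quad P=-\frac{V+S}{n}~,\nonumber
\end{gather}
where a variable used as a subscript denotes a derivative. Write
\begin{equation}
\phi=e^{n\xi}~,\quad V=n(n+1)e^{(n+2)\xi}\left(U(\xi)-\lambda\right)~,
\end{equation}
with $\lambda=\ell^{-2}\geq0$. We assume throughout that $U$ is smooth and
that $U=\mu^2\xi^2+{\cal O}(\xi^3)$ with $\mu>0$. We call the potential
\emph{monotone} if $U_\xi<0$ for all $\xi<0$. Two monotone examples guide us:

\smallskip\noindent$\bullet$ The linear model of \cite{DY}, in units
$\ell=1$, has $n=1$, $V=4-6\phi$ and $U=1+2e^{-3\xi}-3e^{-2\xi}$.

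\smallskip\noindent$\bullet$ The 4-dim Lagrangian
${\cal R}+{\cal R}^2/6\mu^2$ has $n=2$, $\lambda=0$,
$V=\frac32\mu^2(\phi-1)^2$ and $U=\frac14\mu^2(e^{-2\xi}-1)^2$.

\smallskip
Consider the static line element
\begin{equation}
ds^2=-N^2dt^2+\sigma\,d\rho^2+r^2d\Sigma_k^2~,
\label{metric}
\end{equation}
where $d\Sigma_k^2$ is a unit $n$-sphere ($k=1$, $n\geq2$) or a flat torus
($k=0$, $\lambda>0$). We take $\sigma=1$ except when discussing the signature
change. With primes for $d/d\rho$, let $\alpha=N'/N$, $\beta=r'/r$,
$\gamma=\phi'/\phi$ and $\theta=\alpha+n\beta+\gamma$. Eqs.~(\ref{field})
become
\begin{align}
&\sigma(\alpha'+\theta\alpha)=P/\phi~,\quad
\sigma(\gamma'+\theta\gamma)=S/\phi~,\nonumber\\
&\sigma(\beta'+\theta\beta)=P/\phi+(n-1)k/r^2~,\label{evol}\\
&\sigma(\theta^2-\alpha^2-n\beta^2-\gamma^2)
=\frac{n(n-1)k}{r^2}-\frac V\phi~.\label{constraint}
\end{align}
The constraint (\ref{constraint}) is preserved by eqs.~(\ref{evol}).

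The \emph{exterior} is the largest region, connected to infinity, in which
$N,\phi,r'>0$. It ends on a \emph{mirror} of radius $h$ if its inner boundary
is a regular point of eqs.~(\ref{evol}) with
\begin{equation}
r=h~,\quad r'=0~,\quad r''>0~,\quad N>0~,\quad\phi>0~.
\end{equation}
All curvature scalars are then finite, and $g^{rr}=r'^2$ has a simple zero.
Since $\sqrt{r-h}$ is a smooth coordinate there, the fields have exactly the
half-integer expansions postulated in \cite{DY}. The mirror is
\emph{attractive} if $N'>0$ on it. For rotating metrics, $r$ and $N$ in this
definition stand for the circumferential radius and the lapse.

The analysis is easiest in the Einstein frame, using the $(n+2)$-dim version
of the variables of \cite{ZSS}. Put $R=re^\xi$ and
\begin{gather}
e^{2\xi}ds^2=-FX^2dt^2+\frac{dR^2}{F}+R^2d\Sigma_k^2~,\\
Y=R^{n-1}FX~,\quad z=R\xi_R~,\quad Z=zY~.\nonumber
\end{gather}
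Then $NR^n\,d/d\rho=YR\,d/dR$, and eqs.~(\ref{evol},\ref{constraint}) turn
into
\begin{align}
&R\xi_R=Z/Y~,&&RX_R=(n+1)z^2X~,\nonumber\\
&Y_R=XR^{n-2}G~,&&Z_R=\tfrac12XR^nU_\xi~,\label{system}
\end{align}
where $G=(n-1)k+(n+1)R^2(\lambda-U)$. Defining $m(R)$ by
$F=k+\lambda R^2-mR^{1-n}$, we also have
\begin{align}
m_R&=(n+1)R^{n-2}\left(R^2U+Fz^2\right)~,\label{meq}\\
RFz_R&=\tfrac12R^2U_\xi-zG~.\label{zeq}
\end{align}
As $r'=(1-z)\sqrt F$, a mirror is a point at which $Y=Z>0$ and $(Y-Z)_R>0$.

We first fix the boundary conditions. Let $F_0=k+\lambda R^2-MR^{1-n}$, so
that $M$ is the BTZ mass \cite{BTZ} in 3-dim, and the Schwarzschild radius in
flat 4-dim. Let $\chi$ be the decaying solution, positive at large $R$, of
\begin{equation}
{\cal L}\chi\equiv R^{-n}(R^nF_0\chi_R)_R-\mu^2\chi=0~.
\end{equation}
For $\lambda>0$ we normalize $\chi\simeq R^{-\Delta}$, where $\Delta>n+1$
solves $\lambda\Delta(\Delta-n-1)=\mu^2$. For $\lambda=0$, $\chi$ behaves as
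$e^{-\mu R}$ times a power. In both cases $\sqrt{F_0}\,\chi_R/\chi$ tends to
a negative constant. Eq.~(\ref{zeq}) reads ${\cal L}\xi={\cal N}$, with
\begin{equation}
{\cal N}=\frac{F_0}{F}\left(\frac{U_\xi}{2}-\frac{zG}{R^2}\right)
-\mu^2\xi+\frac{z\,G|_{U=0}}{R^2}~.
\end{equation}
On $R\geq R_a$ use the norm $\|\xi\|=\sup(|\xi|+\sqrt{F_0}|\xi_R|)/\chi$.
Given $\xi$ with $\|\xi\|\leq K$, eq.~(\ref{meq}) is linear in $m$, and its
solution with $m(\infty)=M$ obeys $m-M={\cal O}(K^2\int_R^\infty s^n\chi^2ds)$.
Since $R\chi\to0$, it follows that ${\cal N}={\cal O}(K^2\chi^2)$, with
Lipschitz constant ${\cal O}(K\chi^2)$. In the integral equation
\begin{equation}
\xi=Q\chi+\chi\int_R^\infty\frac{ds}{s^nF_0\chi^2}
\int_s^\infty y^n\chi\,{\cal N}\,dy~,
\end{equation}
the last term is therefore ${\cal O}(K^2\chi^2)$, and has Lipschitz constant
${\cal O}(K\chi(R_a))$ in norm. For large $R_a$ the right side is a
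contraction of the ball $\|\xi-Q\chi\|\leq|Q|$. Each mass $M$ and scalar
charge $Q$ thus determine a unique solution of finite norm with
$X(\infty)=1$. It satisfies
\begin{gather}
\xi=Q\chi+{\cal O}(Q^2\chi^2)~,\quad X=1+{\cal O}(Q^2R\chi^2)~,\nonumber\\
m=M+{\cal O}(Q^2R^{n+1}\chi^2)~,\label{asym}
\end{gather}
and $\sqrt{F_0}(\xi-Q\chi)_R={\cal O}(Q^2\chi^2)$, uniformly for bounded $Q$.

From now on $Q<0$, so that $\xi<0$ and $Z>0$ at large $R$. For a monotone
potential, eqs.~(\ref{system}) show that on the way inward $\xi$ keeps
decreasing and $Z$ keeps increasing.

The existence of a mirror is controlled by
\begin{equation}
\Gamma\equiv2NR^n(\alpha-\beta)=RY_R-(n+1)Y(1-z^2)~,
\label{Gamma}
\end{equation}
where the second form follows from $N^2/r^2=XYR^{-n-1}$. The zeros of
$\Gamma$ are the critical points of $N/r$, that is, the photon spheres.
Subtracting the $\beta$ equation from the $\alpha$ equation gives
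\begin{equation}
\Gamma_R=-2(n-1)kXR^{n-2}~.
\label{GammaR}
\end{equation}
The flat 4-dim case of this identity was used in \cite{Zh} to estimate
exponents at the singularity. By eq.~(\ref{asym}), $\Gamma=(n+1)M$ everywhere
if $k=0$, while $\Gamma\to-\infty$ at infinity if $k=1$.

\smallskip\noindent
(I) \emph{Let the potential be monotone and $Q<0$. For $k=0$, the exterior
ends on an attractive mirror if and only if $M>0$. For $k=1$, it does so if
and only if it contains a photon sphere.}
\smallskip

By eq.~(\ref{GammaR}), either condition says that $\Gamma>0$ somewhere in the
exterior. On a mirror $\Gamma$ has the sign of $N'$, which proves necessity.
Conversely, let $\Gamma=\Gamma_1>0$ at an exterior point $R_1$, where
$Y=Y_1>Z=Z_1$. Move inward while $z\leq1$. Then $\Gamma\geq\Gamma_1$ and
$Z_R<0$, so eq.~(\ref{Gamma}) yields
\begin{equation}
\fbox{$\displaystyle R\,(Y-Z)_R>RY_R\geq\Gamma_1$}
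\label{key}
\end{equation}
In this range $0<Z_1\leq Z\leq Y\leq Y_1$, and $\xi$ and $\log X$ have bounded
derivatives with respect to $\log R$. The solution therefore cannot break
down at positive $R$. By eq.~(\ref{key}), $Y-Z$ reaches a simple zero at some
$R>R_1e^{-(Y_1-Z_1)/\Gamma_1}$. This is a mirror, and it is attractive because
$\Gamma>0$.

Every static mirror can be given a second side by the stitching of \cite{DY}.
Let its data be $(N,h,\phi;\alpha,0,\gamma)$. At $\beta=0$ the left side of
eq.~(\ref{constraint}) is $2\sigma\alpha\gamma$, so
$(N,h,\phi;-\alpha,0,\gamma)$ are admissible data for $\sigma=-1$. They
generate a local solution of signature $(-,-,+,\dots)$. By eqs.~(\ref{evol}),
the sectional curvatures
\begin{equation}
-\sigma\frac{N''}{N}~,\quad-\sigma\frac{r''}{r}~,\quad
-\sigma\alpha\beta~,\quad\frac{k-\sigma r'^2}{r^2}
\label{sectional}
\end{equation}
agree on the two sides. In particular $r''<0$ on the new side, which thus
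occupies $r<h$. Hence $N$, $\phi$, $g^{rr}$ and all algebraic curvature
scalars are continuous across the signature change. We claim no stronger
junction condition.

For the linear model much more can be said. We write $Q=-q^6$, as in
\cite{DY}.

\smallskip\noindent
(II) \emph{For every $M>0$, $|J|\leq M$ and $q\neq0$, the linear model has a
stationary solution, asymptotic to the BTZ metric with these $M$ and $J$,
whose exterior ends on a mirror. In the exterior and on the mirror,}
\begin{equation}
12\leq{\cal K}\equiv{\cal R}^{\mu\nu\lambda\sigma}
{\cal R}_{\mu\nu\lambda\sigma}<20~,
\label{Kbound}
\end{equation}
\emph{and the constant $20$ is optimal. For $J=0$,}
\begin{equation}
h^3-Mh>8q^6~.
\label{cubic}
\end{equation}

Begin with $J=0$, where existence follows from (I). Here $P=3\phi-1$,
$S=3\phi-3$ and $\Gamma=2M$, so that
\begin{equation}
\alpha-\beta=\frac{M}{\phi Nr}~,\quad
\alpha\beta+\gamma(\alpha+\beta)=3-\frac2\phi~.
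\label{3d}
\end{equation}
In the exterior $\alpha\geq\beta>0$, $\gamma>0$ and $\phi<1$. Consequently
\begin{equation}
\alpha\beta+\gamma(\alpha+\beta)<1~,\quad
\frac P\phi>2\Big(3-\frac2\phi\Big)\geq2\alpha\beta~.
\label{ineq}
\end{equation}
These relations hold for $M=0$ as well. Eliminating $1/\phi$ from
eqs.~(\ref{evol}), we get
\begin{align}
2r''/r&=3-\alpha\beta+\gamma(\alpha-\beta)~,\nonumber\\
2N''/N&=3-\alpha\beta-\gamma(\alpha-\beta)~.\label{second}
\end{align}
In 3-dim, ${\cal K}$ is four times the sum of the squares of the first three
entries of eq.~(\ref{sectional}), namely
\begin{equation}
{\cal K}=12+6(1-\alpha\beta)^2+2\gamma^2(\alpha-\beta)^2~.
\end{equation}
Both $\alpha\beta$ and $\gamma(\alpha-\beta)$ lie in $[0,1)$, which proves
eq.~(\ref{Kbound}). On the mirror ${\cal K}=18+2(3-2/\phi)^2$. For $M=0$ one
has $\phi=\frac23$ there, and recovers the bound $18$ of \cite{DY}. For $M>0$
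and $q\to0$, statement (V) below gives $\phi\to1$, so ${\cal K}\to20$.

To prove eq.~(\ref{cubic}), let $\zeta=r(\beta-\gamma)/\phi N$, which tends
to $1$ at infinity. Eqs.~(\ref{evol},\ref{3d},\ref{second}) imply
\begin{gather}
\zeta'=\frac{2r}{\phi N}\Big[\frac1\phi-(\beta-\gamma)(\alpha+\gamma)\Big]~,\\
\left(r^3-rr'^2-Mr\right)'=Mr'(\zeta-1)~.\label{mono}
\end{gather}
By eq.~(\ref{ineq}), $\beta(\alpha+\gamma)<1<1/\phi$. Hence $\zeta'>0$ and
$\zeta<1$, so $r^3-rr'^2-Mr$ decreases outward. It equals $h^3-Mh$ on the
mirror. Its limit at infinity is $8q^6$, because eq.~(\ref{asym}) gives
$r'^2=(1-z)^2F=r^2-M-8q^6/r+{\cal O}(r^{-3})$.

For $0<|J|<M$ we use the familiar boost \cite{boost}. In the static solution
of mass $M_0$, replace $t$ by $t\cosh\psi-\varphi\sinh\psi$ and $\varphi$ by
$\varphi\cosh\psi-t\sinh\psi$, and make the new $\varphi$ periodic. Since
$r^2-N^2\to M_0$, the result has $M=M_0\cosh2\psi$ and $J=M_0\sinh2\psi$. The
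boost does not preserve the mirror, because the circumferential radius is now
given by
\begin{equation}
\bar r^2=r^2\cosh^2\psi-N^2\sinh^2\psi~.
\end{equation}
As $N/r$ increases to $1$, we have $\bar r>r$, and the lapse $Nr/\bar r$ is
finite and positive. With $T=rr'/NN'$,
\begin{gather}
(\bar r^2)'=2NN'\cosh^2\psi\,\left(T-\tanh^2\psi\right)~,\\
\frac{T'}{T}=(\alpha-\beta)\Big(\frac{P}{\phi\alpha\beta}-2\Big)>0~,
\end{gather}
where the sign comes from eq.~(\ref{ineq}). Thus $T$ rises from $0$ on the
static mirror to $1$ at infinity, and $\bar r'$ has exactly one zero in
between, a simple one. This is the rotating mirror. Its exterior is locally
isometric to part of the static exterior, so eq.~(\ref{Kbound}) persists.

The extremal case can be solved exactly, by adding a null deformation of
Garfinkle-Vachaspati type \cite{GV} to the massless solution of \cite{DY}. The
latter has $N=r$, $r'^2=w^2\equiv r^2-8q^6/r$, and
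\begin{equation}
\phi(r)=w(r)\int_r^\infty\frac{s\,ds}{w(s)^3}~.
\end{equation}
With the same $\phi$, the solution with $J=\pm M$ is
\begin{equation}
\fbox{$\begin{aligned}
ds^2&=\frac{dr^2}{w^2}
+r^2\left[d\varphi^2-dt^2+H(dt\mp d\varphi)^2\right]\\
H&=M\int_r^\infty\frac{ds}{s^2\,w(s)\,\phi(s)}
\end{aligned}$}
\end{equation}
To verify it, note that $H$ leaves $\det g$ unchanged, and that the shape
operator of the surfaces of constant $\rho$ is
${\sf K}=\beta{\sf 1}+\frac12H'{\sf n}$, with ${\sf n}$ a constant nilpotent
matrix. The scalar and $\rho\rho$ equations involve only ${\rm tr}\,{\sf K}$
and ${\rm tr}\,{\sf K}^2$, and are unaffected. The mixed equations are
trivial. The tangential ones, $(\phi r^2{\sf K})'=r^2P\,{\sf 1}$, add only the
condition $(\phi r^2H')'=0$, which holds. Since $H\simeq M/2r^2$, the metric
tends to extremal BTZ.

Now $\bar r^2=r^2(1+H)$, the lapse is $r^2/\bar r$, and
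$(\bar r^2)'=rr'\Phi$, where
\begin{gather}
\Phi=2(1+H)-\frac{M}{\phi rr'}~,\\
\Phi'=\frac{M}{\phi r^2}\Big(\frac{P}{\phi\beta^2}-2\Big)>0~.
\end{gather}
So $\Phi$ rises from $-\infty$ at $r=2q^2$ to $2$ at infinity, and its only
zero is a mirror. The tangential block of the Ricci tensor, a multiple of
${\sf 1}$, changes only by a multiple of ${\sf n}$. Therefore ${\cal K}$ keeps
its massless value, and (II) is complete.

We next ask what a light ray does at a massive mirror. In terms of $r$ it
turns around, as described in \cite{DY}. However, eq.~(\ref{metric}) with
$\sigma=1$ is smooth there, and a radial ray has
$d\rho/dt=-N\neq0$. It therefore enters a second Lorentzian sheet, on which
$r$ grows again. The two sheets cannot be identified by a reflection without
a surface source, since $\phi'\neq0$.

\smallskip\noindent
(III) \emph{Let the potential be monotone, with $V$ and $\phi V_\phi$ bounded
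as $\phi\to0$, as in both examples. The smooth continuation through a static
attractive mirror ends on a curvature singularity, from which radial light
rays reach the exterior in finite time and finite affine parameter.}
\smallskip

Denote values on the mirror by a hat. For $R<\hat R$ we have
$\Gamma\geq\hat\Gamma>0$ and $Z\geq\hat Z$. Also $z>1$, because
$(Y-Z)_R>0$ wherever $z=1$. To bound $Y$ from below we borrow an argument
from \cite{ZSS}. Since $U\geq0$, there is a constant $c>0$ with
$R^{n-1}G\leq c$, and then
\begin{equation}
-\Big(\frac1Y\Big)_R=\frac{R^{n-1}G\,X_R}{(n+1)Z^2}
\leq\frac{c\,X_R}{(n+1)\hat Z^2}~.
\end{equation}
As $0<X<1$, integration shows that $1/Y$ is bounded. Next,
$E=XR^{n+1}e^{-(n+2)\xi}$ obeys
\begin{equation}
RE_R/E=(n+1)(1+z^2)-(n+2)z\geq n~,
\end{equation}
so $E={\cal O}(R^n)$. Likewise $X={\cal O}(R^{n+1})$. By assumption $U$ and
$U_\xi$ are ${\cal O}(e^{-(n+2)\xi})$, whence $RY_R$ and $RZ_R$ are
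${\cal O}(R^n)$. The solution thus extends down to $R=0$, with $Y\to Y_*>0$
and $z=z_*+{\cal O}(R^n)$. Eq.~(\ref{Gamma}) gives
$(n+1)Y_*(z_*^2-1)\geq\hat\Gamma$, so $z_*>1$. Asymptotically,
\begin{gather}
\phi\propto R^{nz_*}\to0~,\quad r\propto R^{1-z_*}\to\infty~,\nonumber\\
N^2\propto R^{(z_*-1)[(n+1)z_*+n-1]}\to0~.
\end{gather}
The logarithmic derivatives converge to these exponents, so
$\alpha\beta\propto-(NR^n)^{-2}$, and ${\cal K}\geq4n\alpha^2\beta^2$ diverges.
The travel time $\int_0^{\hat R}R^{n-1}dR/Y$ is finite, and so is the affine
length $\int N^2dt$. This proves (III).

By local isometry, the same singularity lies behind the 3-dim mirrors with
$|J|<M$. The sealing proposed in \cite{DY} is therefore a prescription,
namely the choice of the signature changing continuation. It is not enforced
by the field equations. The massless mirror, which is not attractive, is
exceptional: its continuation $N=r=2q^2\cosh^{2/3}(3\rho/2)$ has bounded
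curvature.

We turn to asymptotically flat 4-dim spacetime. Here negative charge alone
should not be expected to suffice, since for $V=0$ there are negatively
charged solutions without a throat \cite{BSS}. A short Compton length
$1/\mu$ removes this obstruction. Put $x=-\xi$, and choose $\mu_0,x_0>0$ such
that
\begin{equation}
U\geq\mu_0^2x^2~,\quad U_x\geq12U\quad\text{for}\quad0\leq x\leq x_0~.
\label{local}
\end{equation}
This is possible for every potential under consideration, monotone or not.

\smallskip\noindent
(IV) \emph{Let $n=2$, $\lambda=0$ and $\mu_0M>\sqrt2\,(9+1/x_0)$. Then the
exterior ends on a mirror for every $Q<0$. In ${\cal R}+{\cal R}^2$ gravity
it suffices that $\mu M\geq20$.}
\smallskip

Move inward from infinity as long as $z<1$, $x<x_0$ and $m>0$. In this region
$Z$ increases inward, $0<Z<Y$, and $0<F<1$.
Eqs.~(\ref{zeq},\ref{local}) then give
\begin{equation}
-Rz_R=\frac{z+R^2(\frac12U_x-3zU)}{F}\geq z+\frac{R^2U_x}{4}~.
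\label{zineq}
\end{equation}
First, this shows that $Rz$ decreases outward. Second, as $x_R=-z/R$, it
gives $-(z^2)_R\geq-\frac12R^2\,dU/dR$. Integrating from $R$ to infinity,
\begin{equation}
z^2\geq\tfrac12R^2U\geq\tfrac12\mu_0^2R^2x^2~.
\end{equation}
Eq.~(\ref{meq}) now bounds the mass stored in the scalar field,
\emph{independently of the charge}:
\begin{equation}
M-m\leq9\int_R^\infty z^2ds\leq9Rzx\leq\frac{9\sqrt2}{\mu_0}~,
\end{equation}
where the middle step uses $z^2ds=-sz\,dx$. Hence
$m\geq m_0\equiv M-9\sqrt2/\mu_0>0$. Also $R>m\geq m_0$, because $F>0$, and so
$x\leq\sqrt2/(\mu_0m_0)<x_0$.

Neither the condition on $m$ nor that on $x$ can therefore fail. Inside any
fixed radius the solution stays in a compact subset of the domain of
eqs.~(\ref{system}), and it cannot pass $R=m_0$. It must thus reach $z=1$,
where $z_R<0$ by eq.~(\ref{zineq}). This is a mirror. For
${\cal R}+{\cal R}^2$ gravity, eq.~(\ref{local}) holds with $\mu_0=\mu$ and
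$x_0=\frac12\log\frac32$, and $\sqrt2\,(9+1/x_0)<19.8$. This proves (IV).

The laboratory bound $\mu\geq2.7$~meV quoted in \cite{ZSS} makes (IV)
applicable to every Schwarzschild radius above $1.5$~mm. We do not claim that
the threshold is optimal, nor that all these mirrors are attractive.

Finally, we let the charge tend to zero at fixed $M>0$, in any dimension. Let
$r_+$ be the zero of $F_0$, $\kappa=\frac12F_{0,R}(r_+)$ and $d=R-r_+$. The
identity $R^nF_0\chi_R=-\mu^2\int_R^\infty s^n\chi\,ds$ shows that $\chi$ is
positive for $d>0$ and carries a non-zero flux through the horizon. Hence
\begin{equation}
\chi=a\left(\log\frac{r_+}{d}+b\right)+{\cal O}(d\log d)~,\quad a>0~.
\end{equation}
Set $\eta=a|Q|$ and $L=\log(1/\eta)$.

\smallskip\noindent
(V) \emph{For any potential under consideration and all sufficiently small
$Q<0$, the exterior ends on an attractive mirror of radius}
\begin{equation}
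\fbox{$\displaystyle\frac{h}{r_+}=1+\eta\,(L+b+1)+{\cal O}(\eta^2L^3)$}
\label{law}
\end{equation}
\emph{On it, $\phi h^n=r_+^n[1+n\eta+{\cal O}(\eta^2L^2)]$ and
$N^2=2\kappa r_+\eta\,[1+{\cal O}(\eta L^2)]$.}
\smallskip

Let $\delta Y,\delta Z,\delta\xi$ be the deviations from the linear
approximation $\tilde Y=R^{n-1}F_0$, $\tilde Z=QR^nF_0\chi_R$,
$\tilde\xi=Q\chi$. At the fixed radius $R_a$ they, and $X-1$, are
${\cal O}(\eta^2)$ by eq.~(\ref{asym}). Integrate inward over
$d\geq\frac12\eta r_+$, assuming provisionally that $Y\geq\frac12\tilde Y$ and
$|\delta Z|\leq\eta$. Since $\tilde Y$ is comparable to $d$,
eqs.~(\ref{system}) give in turn
\begin{gather}
z={\cal O}(\eta/d)~,\quad\xi={\cal O}(\eta L)~,\nonumber\\
X-1={\cal O}(\eta^2/d)~,\quad\delta Y={\cal O}(\eta^2L^2)~,
\end{gather}
and then, with $C$ independent of $\eta$,
\begin{align}
|\delta\xi|&\leq C\eta^2L^2+C\int_R^{R_a}\frac{|\delta Z|\,ds}{s-r_+}~,
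\nonumber\\
|\delta Z|&\leq C\eta^2L^2+C\int_R^{R_a}|\delta\xi|\,ds~.
\end{align}
Substituting the first line into the second produces the bounded kernel
$(s-R)/(s-r_+)$. Gronwall's inequality yields $\delta Z={\cal O}(\eta^2L^2)$,
and hence $\delta\xi={\cal O}(\eta^2L^3)$. For small $\eta$ these estimates
improve on the provisional assumptions, so they hold on the whole interval.

Now $\tilde Y=2\kappa r_+^{n-1}d+{\cal O}(d^2)$ and
$\tilde Z=2\kappa r_+^n\eta+{\cal O}(\eta d\log d)$. Thus $Y-Z$ changes sign
in the interval, and any zero lies at $d=\eta r_++{\cal O}(\eta^2L^2)$. There
$Y_R\to2\kappa r_+^{n-1}$ and $Z_R\to0$, so the zero is simple and
$\Gamma>0$. At the same point $\xi=-\eta(L+b)+{\cal O}(\eta^2L^3)$. Statement
(V) follows from $h=Re^{-\xi}$, $\phi h^n=R^n$ and
$N^2=XYR^{1-n}e^{-2\xi}$.

In the linear model $r_+^2=M$ and
$\chi=R^{-3}\,{}_2F_1(\frac32,\frac32;3;r_+^2/R^2)$. The standard expansion
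${}_2F_1(\frac32,\frac32;3;1-y)\simeq\frac8\pi(\log\frac{16}{y}-4)$ gives
$a=8/(\pi r_+^3)$ and $b=\log8-4$. Up to ${\cal O}(q^{12}\log^3|q|)$,
\begin{equation}
h=r_+\left[1+\frac{8q^6}{\pi r_+^3}
\left(\log\frac{\pi r_+^3}{q^6}-3\right)\right]~.
\end{equation}
This replaces the estimate $h\simeq r_+(1+4q^6/r_+^3)$ of \cite{DY}, which
coincides to first order with the lower bound (\ref{cubic}) and misses the
dominant logarithm.

The logarithm cancels in $\phi h^n$, the combination that measures the Wald
entropy of a horizon \cite{Wald}. On the mirror this quantity exceeds its
black hole value by the fraction $n\eta$, in every dimension and for every
potential. Whether it counts states, as the entropy question raised in
\cite{DY} suggests, and whether the mirrors are dynamically stable, are not
decided by the present analysis.

\end{document}
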